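# One PEPS tensor suffices: an elementary proof of TOCI-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysikov and Walter proved that gauge equivalence of two-dimensional PEPS of physical dimension 3 is complete for TOCI, the class of tensor orbit closure intersection problems. Their proof composes eight reductions and relies on invariant theory. We give a self-contained proof by a single explicit reduction, using only linear algebra and limits. It works in every physical dimension, including 1. It also proves their conjecture on balanced tensor formats.

## 1. Introduction

### The problem

Let a group $G$ act linearly on a finite-dimensional complex vector space $X$. Write $x\approx_G y$ if $\overline{Gx}\cap\overline{Gy}\neq\varnothing$. We use Euclidean closures, which for the orbits considered here equal the Zariski closures.

Fix a *format*: a list of formal tensor products $X_1,\dots,X_p$, where $X_k$ has $d_k\ge0$ factors taken from $U_1,\dots,U_m,U_1^*,\dots,U_m^*$. Given positive integers $n_1,\dots,n_m$, put
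$$U_i=\mathbb C^{n_i},\qquad X=X_1\oplus\dots\oplus X_p,\qquad G=\mathrm{GL}(U_1)\times\dots\times\mathrm{GL}(U_m).$$
The *orbit closure intersection* (OCI) problem of the format is to decide whether $x\approx_Gy$, given the $n_i$ in unary and $x,y\in X$. Coordinates lie in a fixed subfield $\mathbb F\subset\mathbb C$ with polynomial-time arithmetic. The class **TOCI** consists of the problems that are Karp-reducible to the OCI problem of some format [1].

*Gauge equivalence of 2D PEPS of physical dimension $q$* [2] is the OCI problem for $\mathrm{GL}(V)\times\mathrm{GL}(W)$ acting by conjugation on $(\operatorname{End}V\otimes\operatorname{End}W)^{\oplus q}$.

### Previous results

The main theorem of Lysikov and Walter [1, Theorem 1.1] is that PEPS gauge equivalence is TOCI-complete for $q=3$.

They deduce completeness for $\mathrm{GL}(Z)$ acting on the *balanced* format $\bigoplus_k(\operatorname{End}Z)^{\otimes a_k}$, provided that some $a_k\ge2$ and $\sum_k a_k\ge4$ [1, Theorem 1.2]. They conjecture completeness in the three remaining cases $(a_k)=(2),(3),(2,1)$. If all $a_k=1$, the problem is solvable in polynomial time [3].

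Their proof of the main theorem uses eight reduction lemmas. These rest on Mumford's theorem that invariants separate disjoint orbit closures, the first fundamental theorem of invariant theory, and integral Hilbert bases of cones. I know of no other proof. Cai and Young [4] apply the results of [1] to Holant problems.

### What is new

**Theorem 1.**

1. *Gauge equivalence of 2D PEPS is TOCI-complete for every physical dimension $q\ge1$.*
2. *The OCI problem for $\mathrm{GL}(Z)$ on $\bigoplus_k(\operatorname{End}Z)^{\otimes a_k}$ is TOCI-complete whenever some $a_k\ge2$.*

This contains Theorems 1.1 and 1.2 of [1] and proves the conjecture. **Section 2 is the entire proof.** It uses none of the tools listed above.

The idea is to store each input tensor as a periodic matrix product state, with a different period for each tensor. The direct sum of the resulting site tensors is a single PEPS tensor. Contracting copies of it around a ring of suitable length reads back any chosen input tensor.

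Sections 3 and 4 give equally elementary proofs of the other completeness results of [1], in a stronger form, and of graph isomorphism hardness. Section 5 extends the main reduction to positive characteristic, a case left open in [1]. The separate result of [1] on unitary groups is not treated here.

**Credit for ingredients.** Lemma 2 is a basis-free form of the construction of site-independent matrix product states in [5, Theorem 3]. Lemma 3 uses the classical formula for conjugating nearby projections (see [6]). Turning vectors into matrices by adding a one-dimensional summand is a familiar device for quivers [7]. Adjoining fixed auxiliary tensors to the input is also done in [1].

## 2. Proof of Theorem 1

We repeatedly use an immediate consequence of continuity.

> $(\ast)$ If $f$ is continuous and maps each $G$-orbit into an $H$-orbit, then $x\approx_Gy$ implies $f(x)\approx_Hf(y)$.

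Given a decomposition $Z=W\oplus W'$, we regard $W^*\subset Z^*$ and $\operatorname{End}W\subset\operatorname{End}Z$ through extension by zero. This changes no products or traces.

### 2.1 Storing a tensor in a ring

Let $B,E$ be vector spaces. For $A=\sum_\alpha M_\alpha\otimes u_\alpha\in\operatorname{End}B\otimes E$, define the *ring of length $n$* by
$$R_n(A)=\sum_{\alpha_1,\dots,\alpha_n}\operatorname{tr}(M_{\alpha_n}\cdots M_{\alpha_1})\;u_{\alpha_1}\otimes\dots\otimes u_{\alpha_n}\in E^{\otimes n}.$$
Equivalently, view $A$ as a map $B\to E\otimes B$, iterate it to get a map $B\to E^{\otimes n}\otimes B$, and take the partial trace over $B$. The map $R_n$ is polynomial and $\mathrm{GL}(B)\times\mathrm{GL}(E)$-equivariant. It is additive over direct sums in $B$.

For $z\in E^{\otimes\ell}$, put $B_\ell=E\oplus E^{\otimes2}\oplus\dots\oplus E^{\otimes\ell}$ and define $A_z\colon B_\ell\to E\otimes B_\ell$ by
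$$A_z(u_1\otimes\dots\otimes u_j)=\begin{cases}u_1\otimes(u_2\otimes\dots\otimes u_j)&\text{if }j\ge2,\\ u_1\otimes z&\text{if }j=1.\end{cases}$$
In words, $A_z$ emits the first factor of its state, and reloads $z$ when nothing is left.

**Lemma 2.** *If $\ell\nmid n$, then $R_n(A_z)=0$. Moreover, $R_\ell(A_z)$ is the sum of the $\ell$ cyclic rotations of $z$.*

*Proof.* Each application of $A_z$ lowers the degree $j$ of the state by one modulo $\ell$. If $\ell\nmid n$, the diagonal blocks of the $n$-th iterate therefore vanish, and so does its partial trace.

On the summand $E^{\otimes j}$, the $\ell$-th iterate is $w\mapsto w\otimes z$, where the last $j$ factors form the new state. This is linear in $z$, so we may assume $z=z'\otimes z''$ with $z''\in E^{\otimes j}$. The partial trace of $w\mapsto(w\otimes z')\otimes z''$ is $z''\otimes z'$, which is $z$ rotated by $j$ places. Sum over $j=1,\dots,\ell$. ∎

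### 2.2 Fixing a decomposition

**Lemma 3.** *Let $Z=\bigoplus_i Z_i$, let $\pi=(\pi_i)$ be the tuple of projections onto the summands, and let $L=\prod_i\mathrm{GL}(Z_i)$. For tuples $x,y$ of tensors over $Z$ and $Z^*$,*
$$(x,\pi)\approx_{\mathrm{GL}(Z)}(y,\pi)\quad\Longrightarrow\quad x\approx_Ly.$$

*Proof.* Let $(w,\pi')$ lie in both orbit closures. By continuity, the $\pi_i'$ are idempotents that annihilate one another and sum to $1$, and $\operatorname{rank}\pi'_i\le\operatorname{rank}\pi_i$. Their ranks sum to $\dim Z$, so all these inequalities are equalities. Hence $\pi'$ is conjugate to $\pi$. Orbit closures are $\mathrm{GL}(Z)$-stable, so we may assume $\pi'=\pi$.

Choose $g_n$ with $g_n\cdot(x,\pi)\to(w,\pi)$. Then
$$u_n:=\sum_i\pi_i\,(g_n\pi_ig_n^{-1})\longrightarrow\sum_i\pi_i^2=1 .$$
The matrix $u_ng_n=\sum_i\pi_ig_n\pi_i$ is block diagonal, and it is invertible for large $n$. So it lies in $L$. Since $(u_ng_n)\cdot x\to w$, we get $w\in\overline{Lx}$. Likewise $w\in\overline{Ly}$. ∎

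### 2.3 The reduction

Fix a format, and let $x=(x_1,\dots,x_p)\in X$. Put
$$W=\mathbb C\oplus U_1\oplus\dots\oplus U_m,\qquad E=\operatorname{End}W,$$
and let $e\in E$ be the projection onto $\mathbb C$. Identify $U_i=\operatorname{Hom}(\mathbb C,U_i)$ and $U_i^*=\operatorname{Hom}(U_i,\mathbb C)$ with off-diagonal blocks of $E$.

Let $D\in E$ act as the scalar $i$ on $U_i$, for $i=1,\dots,m$, and as $-\sum_i i\,n_i$ on $\mathbb C$. Set $x_0=D$ and $d_0=1$. Writing $E_0\subset E$ for the traceless matrices, we have
$$\operatorname{tr}e=1,\qquad x_k\in E_0^{\otimes d_k}\quad(0\le k\le p).$$

Let $N=1+\max(p,d_0,\dots,d_p)$ and $\ell_k=N+k$. These lengths lie in $[N,2N)$, so none divides another. Define
$$z_k=e^{\otimes(\ell_k-d_k)}\otimes x_k,\qquad V=\bigoplus_{k=0}^pB_{\ell_k},\qquad T_x=\bigoplus_{k=0}^pA_{z_k}\in\operatorname{End}V\otimes\operatorname{End}W .$$

**Proposition 4.** *Let $Z=V\oplus W\oplus K$, where $K$ is any finite-dimensional space, possibly zero. For $x,y\in X$, the following are equivalent:*

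- (a) $x\approx_Gy$;
- (b) $T_x\approx_{\mathrm{GL}(V)\times\mathrm{GL}(W)}T_y$;
- (c) $T_x\approx_{\mathrm{GL}(Z)}T_y$ *in* $\operatorname{End}Z\otimes\operatorname{End}Z$.

*Proof.* (a)⇒(b). The group $G$ acts on $W$, trivially on the summand $\mathbb C$. It therefore acts on $E$ and $V$, and it fixes $e$ and $D$. The definition of $A_z$ involves no choice of basis, so $T_{gx}=g\cdot T_x$. Apply $(\ast)$.

(b)⇒(c). This holds because $\mathrm{GL}(V)\times\mathrm{GL}(W)\subset\mathrm{GL}(Z)$.

(c)⇒(a). We first recover each $x_k$ from $T_x$ by a $\mathrm{GL}(Z)$-equivariant polynomial map. For $T\in\operatorname{End}Z\otimes\operatorname{End}Z$, put
$$\Phi_k(T)=\big(\operatorname{tr}^{\otimes(\ell_k-d_k)}\otimes\operatorname{id}^{\otimes d_k}\big)\,R_{\ell_k}(T)\in(\operatorname{End}Z)^{\otimes d_k}.$$
By Lemma 2, only the block $A_{z_k}$ contributes to $R_{\ell_k}(T_x)$, and it contributes the sum of the rotations of $z_k$.

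Suppose $d_k\ge1$. The positions of $x_k$ in $z_k$ form a nonempty proper cyclic interval. Every nontrivial rotation therefore moves one of them to a traced position. That factor is traceless, so the term vanishes. The unrotated term gives $x_k$, since $\operatorname{tr}e=1$. Thus
$$\Phi_k(T_x)=x_k.$$
If $d_k=0$, all $\ell_k$ terms give the scalar $x_k$, and the same formula holds after dividing $\Phi_k$ by $\ell_k$.

By $(\ast)$, condition (c) now gives $(x,D)\approx_{\mathrm{GL}(Z)}(y,D)$. The eigenspaces of $D$ on $Z$ are $\mathbb C,U_1,\dots,U_m$ and $V\oplus K$. The projections onto them are polynomials in $D$. So $(\ast)$ and Lemma 3 give
$$x\approx_Ly,\qquad L=\mathbb C^\times\times G\times\mathrm{GL}(V\oplus K).$$
An element $(\lambda,g_1,\dots,g_m,h)\in L$ sends $v\in\operatorname{Hom}(\mathbb C,U_i)$ to $g_iv\lambda^{-1}$, and $\varphi\in\operatorname{Hom}(U_i,\mathbb C)$ to $\lambda\varphi g_i^{-1}$. It thus acts on the closed subspace $X$ exactly as $(\lambda^{-1}g_1,\dots,\lambda^{-1}g_m)\in G$ does. Hence $Lx=Gx$ and $Ly=Gy$, which proves (a). ∎

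**Proof of Theorem 1.** All the problems in the theorem lie in TOCI by definition.

For a fixed source format, $p$ and $N$ are constants. We have $\dim W=1+\sum_in_i$ and $\dim V\le2N(p+1)(\dim W)^{4N}$. In the standard bases, each coordinate of $T_x$ is $0$, $1$, an entry of $D$, or a coordinate of $x$. So $x\mapsto T_x$ is an affine map computable in polynomial time.

Proposition 4 now shows that the problems for $\operatorname{End}V\otimes\operatorname{End}W$ and for $(\operatorname{End}Z)^{\otimes2}$ are TOCI-hard. For part 1, compose with $T\mapsto(T,0,\dots,0)$. For part 2, put $T\otimes\mathrm{id}_Z^{\otimes(a_k-2)}$ in a summand with $a_k\ge2$, and $0$ in the others. Both maps identify their domain with a subrepresentation, so they leave the relation $\approx$ unchanged. ∎

## 3. Orthogonal and symplectic groups

The classes $\mathrm{TOCI}_{\mathrm O}$ and $\mathrm{TOCI}_{\mathrm{Sp}}$ are defined like TOCI, using products of orthogonal or symplectic groups. Corollary 1.3 of [1] states that both equal TOCI. It also gives completeness for a pair of tensors of order 3, and for one tensor of order 7. We show that one tensor of any order at least 3 suffices.

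As in the reduction in [1], our hard orthogonal instances use the split symmetric form. If $\sqrt{-1}\in\mathbb F$, a fixed change of basis in each hyperbolic plane turns it into the sum of squares.

**Theorem 5.** *For every $c\ge3$, the OCI problems for*
$$(Y^{\otimes c},\mathrm O(Y)),\qquad(Y^{\otimes c},\mathrm{Sp}(Y)),\qquad(Y^{\otimes c}\oplus(Y^*)^{\otimes2},\mathrm{GL}(Y))$$
*are TOCI-complete. Moreover, $\mathrm{TOCI}_{\mathrm O}=\mathrm{TOCI}_{\mathrm{Sp}}=\mathrm{TOCI}$.*

*Proof.* **Membership.** Let $b$ be a nondegenerate symmetric or alternating form on $U$, with isometry group $I$. Put $\tau=(b,b^{-1})\in(U^*)^{\otimes2}\oplus U^{\otimes2}$. We claim that
$$x\approx_Iy\iff(x,\tau)\approx_{\mathrm{GL}(U)}(y,\tau).$$
The forward direction is $(\ast)$.

For the converse, let $(w,\tau')$ lie in both orbit closures. The two components of $\tau'$ are still mutually inverse. The first is therefore a nondegenerate form with the same symmetry as $b$, so it is equivalent to $b$. We may thus assume $\tau'=\tau$.

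Let $g_n\cdot(x,\tau)\to(w,\tau)$, and write $\dagger$ for the adjoint with respect to $b$. Since $g\cdot b=b(\,\cdot\,,(gg^\dagger)^{-1}\,\cdot\,)$, we have $g_ng_n^\dagger\to1$. For large $n$, the binomial series defines a self-adjoint matrix $u_n=(g_ng_n^\dagger)^{-1/2}$, and $u_n\to1$. Then $(u_ng_n)(u_ng_n)^\dagger=1$ and $(u_ng_n)\cdot x\to w$. So $w\in\overline{Ix}$, and likewise $w\in\overline{Iy}$.

For a product of groups, adjoin one pair $\tau$ for each factor and make this correction in every factor. Hence $\mathrm{TOCI}_{\mathrm O}$ and $\mathrm{TOCI}_{\mathrm{Sp}}$ are contained in TOCI.

**Hardness.** Let $\varepsilon=1$ in the orthogonal case and $\varepsilon=-1$ in the symplectic case. For a space $M$, equip $H(M)=M\oplus M^*$ with the $\mathrm{GL}(M)$-invariant form
$$b\big((v,\varphi),(v',\varphi')\big)=\varphi'(v)+\varepsilon\varphi(v').$$
To *lower* a tensor factor is to apply $u\mapsto b(\,\cdot\,,u)$ to it. This sends $\varphi\in M^*\subset H(M)$ to its extension by zero in $H(M)^*$.

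Take $T_x\in Z\otimes Z^*\otimes Z\otimes Z^*$ from Section 2.3, with $Z=V\oplus W$. Let $P=H(Z\oplus\mathbb Ca)$, where $a$ is a new vector with dual vector $a^*$. Put $s=6(c-2)-2\ge4$ and
$$z=a^{\otimes s}\otimes(a^*)^{\otimes s}\otimes T_x\in\big(P^{\otimes(c-2)}\big)^{\otimes12}.$$
Apply Section 2.1 with $P^{\otimes(c-2)}$ in place of $E$ and with $\ell=12$. Writing $B=B_{12}$, we obtain
$$S_x:=A_z\in B\otimes B^*\otimes P^{\otimes(c-2)}\subset Y^{\otimes c},\qquad Y=H(Z\oplus\mathbb Ca\oplus B).$$
The map $x\mapsto S_x$ is computable in polynomial time. It is $G$-equivariant, where $G$ fixes $a$ and acts on $Y$ by isometries. If $I$ is the isometry group of $(Y,b)$, then $(\ast)$ gives
$$x\approx_Gy\ \Longrightarrow\ S_x\approx_IS_y\ \Longrightarrow\ (S_x,b)\approx_{\mathrm{GL}(Y)}(S_y,b).$$

To close the cycle, we recover $T_x$ from $(S_x,b)$ in three steps.

1. Lower the second factor of $S_x$ and apply $R_{12}$. By Lemma 2, the result is the sum of the 12 rotations of $z\in Y^{\otimes(2s+4)}$ by multiples of $c-2$.
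2. Use $b$ to contract position $i$ with position $s+i$, for $i=1,\dots,s$. The unrotated term gives $T_x$, since $b(a,a^*)=1$. In every other term, one of the four cyclically consecutive factors of $T_x$ is contracted. Its partner is at cyclic distance $s\ge4$, so it is $a$ or $a^*$. Both are orthogonal to $Z\oplus Z^*$, so the term vanishes.
3. Lower the second and fourth remaining factors. This gives $T_x\in\operatorname{End}Y\otimes\operatorname{End}Y$, extended by zero.

With the form treated as a variable, these steps define a $\mathrm{GL}(Y)$-equivariant polynomial map on all of $Y^{\otimes c}\oplus(Y^*)^{\otimes2}$. So $(S_x,b)\approx_{\mathrm{GL}(Y)}(S_y,b)$ implies $T_x\approx_{\mathrm{GL}(Y)}T_y$, and Proposition 4 gives $x\approx_Gy$. All three problems are therefore TOCI-hard, and the equality of classes follows. ∎

## 4. Graph isomorphism

The next theorem and its encoding are from [1, Theorem 1.5]. In place of a description of all invariants of the symmetric group, we use one explicit invariant. It is in the spirit of Lovász's homomorphism counts [8], whose connection with this encoding is discussed in [4].

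**Theorem 6.** *Graph isomorphism reduces to the OCI problem for $\mathrm{GL}(U)$ on $U^{\otimes2}\oplus U^{\otimes3}\oplus(U^*)^{\otimes2}$. Hence every problem in Theorems 1 and 5 is graph-isomorphism-hard.*

*Proof.* Let $U=\mathbb C^n$, with $n\ge2$ and standard basis $v_1,\dots,v_n$. Put $h_r=\sum_iv_i^{\otimes r}$ and $b=\sum_iv_i^*\otimes v_i^*$. Send a simple graph on $[n]$ with adjacency matrix $A$ to $(A,h_3,b)$. Permutation matrices fix $h_3$ and $b$, so isomorphic graphs go to the same orbit.

For the converse, we build several tensors from $(A,h_3,b)$. Joining two factors of $h_3$ by $b$ gives $h_1$. Joining one factor of $h_r$ to one factor of $h_3$ gives $h_{r+1}$. Lowering all factors of $h_{n-1}$ gives $\delta=\sum_i(v_i^*)^{\otimes(n-1)}$. Finally, $\bar A=h_1\otimes h_1-h_2-A$ is the adjacency matrix of the complement.

Fix a graph $\Gamma$ on $[n]$. Place $\delta$ at each vertex of the complete graph on $[n]$, place $A$ on each edge of $\Gamma$ and $\bar A$ on each non-edge, and contract. Applied to an arbitrary triple, this recipe defines a $\mathrm{GL}(U)$-invariant polynomial $F_\Gamma$. On the triple of a graph $\Gamma'$ with adjacency matrix $A$, its value is
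$$\sum_{f\colon[n]\to[n]}\ \prod_{\substack{i<j\\ ij\in\Gamma}}A_{f(i)f(j)}\prod_{\substack{i<j\\ ij\notin\Gamma}}\bar A_{f(i)f(j)}.$$
Both matrices have zero diagonal, so only bijections contribute. The value is thus the number of isomorphisms $\Gamma\to\Gamma'$, which is positive for $\Gamma'=\Gamma$. Since $F_\Gamma$ is constant on orbit closures, graphs whose triples have intersecting orbit closures are isomorphic. ∎

## 5. Positive characteristic

**Proposition 7.** *Over an algebraically closed field of characteristic $\rho>0$, with Zariski closures, Proposition 4 holds for a modified polynomial-time map $x\mapsto T_x$ whose coordinates are $0$, $1$, or coordinates of $x$.*

*Proof.* Lemma 2 is unchanged, and $(\ast)$ holds for polynomial maps. Two modifications are needed.

First, replace the second paragraph of the proof of Lemma 3 as follows. Let $\Omega$ be the Zariski-open set of pairs $(v,\sigma)$ for which $u(\sigma)=\sum_i\pi_i\sigma_i$ is invertible. The morphism $(v,\sigma)\mapsto u(\sigma)\cdot v$ on $\Omega$ sends each orbit point $g\cdot(x,\pi)\in\Omega$ to $(\sum_i\pi_ig\pi_i)\cdot x\in Lx$. The point $(w,\pi)\in\Omega$ lies in the closure of these points and is sent to $w$. So $w\in\overline{Lx}$, and likewise $w\in\overline{Ly}$.

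Second, in Section 2.3, adjoin to $x$ the $m+1$ projections onto the summands of $W$ instead of $D$. Number all the tensors $0,\dots,p+m$ and use the lengths $\ell_k=1+\rho(N+k)$, where $N$ exceeds $p+m$ and every $d_k$. Again no length divides another, and now $\ell_k=1$ in the field.

The input tensors are recovered by the maps $\Phi_k$ as before. If the $k$-th tensor is a projection $\pi_i$, Lemma 2 gives
$$\Phi_k(T_x)=\pi_i+(\ell_k-1)\operatorname{tr}(\pi_i)\,e=\pi_i.$$
The projection onto $V\oplus K$ is $1-\sum_i\pi_i$. So Lemma 3 applies, and the proof ends as before. ∎
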